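\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\pgen}{\operatorname{gen}^+}
\newcommand{\pspn}{\operatorname{spn}^+}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}

\numberwithin{equation}{section}
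\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{Theta series of quadratic lattice cosets in every rank and degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kane and Kim proved that the splitting of the theta series of a ternary lattice coset over $\Q$ into an Eisenstein series, unary theta functions and an orthogonal remainder is the splitting given by the genus and the spinor genus. We extend this theorem to every rank $m\ge3$, every degree $n\ge1$ and every totally real field. In the critical degree $n=m-2$, the unary theta functions are replaced by theta series of rank $n$ with the determinant as coefficient, and we prove a formula of Siegel--Weil type which writes the spinor genus term as a sum of twisted averages of such series. In lower degrees this term vanishes. In higher degrees it is an orthogonal projection to a space defined by Hecke eigenvalues.
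\end{abstract}
\maketitle

\section{Introduction and statement of results}

This paper compares two decompositions of the theta series of a lattice coset, one arithmetic and the other analytic. Let $F$ be a totally real number field with ring of integers $\oo$, and let $V$ be a totally positive definite quadratic space over $F$ of dimension $m\ge 3$, with bilinear form $B$. For $x=(x_1,\dots,x_n)\in V^n$, put $Q(x):=(B(x_i,x_j))_{i,j}$. A \emph{lattice coset of degree $n$} is a set $X=L^n+\nu$, where $L$ is an $\oo$-lattice on $V$ and $\nu\in V^n$. Its theta series
\[
\Theta_X(Z):=\sum_{x\in X}\ee(Q(x)Z),\qquad \ee(TZ):=\exp\Big(2\pi i\sum_{\iota:F\to\mathbb R}\tr(\iota(T)Z_\iota)\Big),
\]
is a Hilbert--Siegel modular form of degree $n$ and weight $m/2$. It is the Siegel theta series of $L$ when $\nu=0$, and the theta series of the shifted lattice $L+\nu$ when $n=1$. Average it over the classes in the genus of $X$, or over the proper classes in the proper genus or proper spinor genus, with weights inverse to the numbers of (proper) automorphs. This gives $\Theta_{\gen(X)}$, $\Theta_{\pgen(X)}$ and $\Theta_{\pspn(X)}$, and the arithmetic decomposition is
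\begin{equation}\label{eqn:split}
\Theta_X=\Theta_{\gen(X)}+\big(\Theta_{\pspn(X)}-\Theta_{\gen(X)}\big)+\big(\Theta_X-\Theta_{\pspn(X)}\big).
\end{equation}

By the Siegel--Weil formula, the first term is the Eisenstein series $E_X$ which has the same values as $\Theta_X$ at the zero-dimensional cusps. The second term vanishes for $n\le m-3$; this goes back to Kneser \cite{Kneser} and Weil \cite{WeilForms}, and Xu \cite{Xu} later gave mass formulas for spinor genera in terms of quadratic characters. For ternary lattices over $\Q$ and $n=1$, Schulze-Pillot \cite{SP} proved that the second term is a linear combination of unary theta functions and that the third is orthogonal to all of these. Duke and Schulze-Pillot \cite{DSP} gave a version with congruence conditions. Kane and Kim \cite[Theorem 1.2]{KK} proved the same statement for ternary lattice cosets over $\Q$, settling a conjecture of Haensch and Kane \cite{HK}.

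We obtain such a description of \eqref{eqn:split} for all $F$, $m$ and $n$. Let $\M$ be the space of modular forms of degree $n$ and weight $m/2$ of all levels, and let $\M^0$ be the subspace of forms which vanish at every zero-dimensional cusp. A hat will denote finite ad\`eles, and $\Sch$ a space of Schwartz functions. If $W$ is a totally positive definite space of dimension $n$ with a fixed basis and $\phi\in\Sch(\hat W^n)$, then the \emph{determinant theta series}
\[
\vartheta_\phi(Z):=\sum_{y\in W^n}\phi(y)\,\Nm_{F/\Q}(\det y)\,\ee(Q(y)Z)
\]
is a cusp form of weight $n/2+1$. For $n=1$ these are the unary theta functions of weight $3/2$. Next, let $E^0$ be the Eisenstein series $E_X$ attached to the sum of $m$ squares. We call $f\in\M^0$ \emph{almost Eisenstein} if there is a finite extension $F'/F$ such that, at almost all primes of $F$ which split completely in $F'$, the form $f$ is an eigenform of the spherical Hecke algebra with the same eigenvalues as $E^0$. Define
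\[
\U:=\begin{cases}
0&\text{if } n\le m-3,\\
\text{the span of all determinant theta series}&\text{if } n=m-2,\\
\text{the space of almost Eisenstein forms}&\text{if } n\ge m-1.
\end{cases}
\]
This space depends only on $F$, $m$ and $n$. The Petersson product converges on $\M^0\times\U$ (see Lemma \ref{lem:L2} for the last case).

\begin{theorem}\label{thm:main}
Let $F$ be totally real, $m\ge3$ and $n\ge1$. For every lattice coset $X\subseteq V^n$ there is a unique splitting $\Theta_X=E_X+U_X+f_X$ in which $U_X\in\U$ and $f_X\in\M^0$ is orthogonal to $\U$. It agrees termwise with \eqref{eqn:split}:
\begin{enumerate}[label={\rm(\arabic*)}]
\item $E_X=\Theta_{\gen(X)}$, and this equals $\Theta_{\pgen(X)}$ if $n\le m-1$ (Corollary \ref{cor:ranges}),
\item $U_X=\Theta_{\pspn(X)}-\Theta_{\gen(X)}$ (Corollary \ref{cor:ranges}, Theorems \ref{thm:SW} and \ref{thm:Hecke}),
\item $f_X=\Theta_X-\Theta_{\pspn(X)}$ (Theorems \ref{thm:orth} and \ref{thm:Hecke}).
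\end{enumerate}
\end{theorem}

In the critical degree $n=m-2$ we also determine $U_X$. Let $P\subseteq V$ be a plane, let $W=P^\perp$, and let $\chi_P$ be the quadratic character of $F(\sqrt{-\det P})/F$. Let $\xi_P$ be the character of $O(\hat V)$ which sends the symmetry $\tau_v$ ($v\in V_p$) to $1$ if $P_p$ represents $Q(v)$, and to $-1$ otherwise. For $h\in O(\hat W)$, put $\eta_P(h):=\xi_P(h)\chi_P(\det h)$. For $\varphi\in\Sch(\hat V^n)$ let $\Theta_\varphi:=\sum_{x\in V^n}\varphi(x)\ee(Q(x)Z)$, and identify a coset with the characteristic function of its closure. With $(h\varphi)(x)=\varphi(h^{-1}x)$ and with measures of total mass one, we form the twisted averages
\begin{equation}\label{eqn:twisted}
\Theta^{\xi}_\varphi:=\int_{O(V)\backslash O(\hat V)}\Theta_{h\varphi}\,\xi(h)\,dh,\qquad
\vartheta^{\eta}_\phi:=\int_{O(W)\backslash O(\hat W)}\vartheta_{h\phi}\,\eta(h)\,dh.
\end{equation}
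We say that $\varphi_p\in\Sch(V_p^n)$ and $\phi_p\in\Sch(W_p^n)$ \emph{match} if, for every basis $y$ of $W_p$,
\begin{equation}\label{eqn:match}
\int_{O(P_p)\backslash O(V_p)}\varphi_p(h^{-1}y)\,\xi_P(h)\,dh=\frac{\chi_{P,p}(\det y)}{|\det y|_p}\int_{O(W_p)}\phi_p(h^{-1}y)\,\eta_P(h)\,dh.
\end{equation}
The local measures are fixed in Section \ref{sec:cosets}. We denote the two integrals by $I(\varphi_p,y)$ and $J(\phi_p,y)$.

\begin{theorem}\label{thm:formula}
Let $n=m-2$. Then $U_X=\sum_P\Theta_X^{\xi_P}$, where $P$ runs over the isometry classes of planes in $V$ and almost all terms vanish. For each $P$, the following hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item For almost all $p$, the characteristic functions of $L_p^n$ and $(L_p\cap W_p)^n$ match.
\item For every $p$, each $\varphi_p$ matches some $\phi_p$, and each $\phi_p$ matches some $\varphi_p$.
\item If $\varphi=\otimes\varphi_p$ and $\phi=\otimes\phi_p$ match at every $p$, then $\Theta_\varphi^{\xi_P}=\vartheta_\phi^{\eta_P}$.
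\end{enumerate}
As $X\subseteq V^n$ varies, the forms $U_X$ span exactly $\bigoplus_P\{\vartheta^{\eta_P}_\phi:\phi\in\Sch(\hat W^n)\}$.
\end{theorem}

\begin{remarks}\leavevmode
\begin{enumerate}[leftmargin=*,label={\rm(\arabic*)}]
\item The theorem of Kane and Kim is the case $F=\Q$, $m=3$, $n=1$ of Theorem \ref{thm:main}. To our knowledge, the description of $f_X$ for $m\ge4$ and $n=m-2$ is new even for lattices over $\Q$. No condition is imposed on the level or at the dyadic primes. Since the splitting depends only on the modular form, two cosets with the same theta series have proper spinor genera with the same theta series.

\item The ranges are sharp (Corollary \ref{cor:ranges}). For every $V$, some $U_X$ is non-zero when $n\ge m-2$, some $U_X$ is not a cusp form when $n\ge m-1$, and some $X$ has $\Theta_{\pgen(X)}\ne\Theta_{\gen(X)}$ when $n\ge m$. The case $n=1$ of Theorem \ref{thm:main} (1) answers the question in \cite[Remarks 1.3 (2)]{KK}.

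\item For $m=3$, the matching in Theorem \ref{thm:formula} is due to Snitz \cite{Snitz}, and \eqref{eqn:match} is modeled on his formula. In higher rank, Erez \cite{Erez} gave local necessary conditions and a global sufficient condition for the lifts of two automorphic characters to be isomorphic, with an isomorphism built from a pairing. Those results, and Li's theorem \cite{Li} that distinguished cusp forms are theta series, are the closest earlier work on the inclusion $\Theta^{\xi_P}_X\in\U$. Our proof uses none of them, and it identifies individual forms in both parities of $m$.

\item At the finitely many bad primes, \eqref{eqn:match} prescribes the orbital integrals of $\phi_p$, and these determine $U_X$. We do not give a closed formula for $\phi_p$ itself when $n\ge2$.
\end{enumerate}
\end{remarks}

The proofs in \cite{SP} and \cite{KK} rely on the unary theta functions being eigenforms with the largest possible Hecke eigenvalue. Determinant theta series have many different eigenvalues, so we argue differently in the critical degree. We first prove Theorem \ref{thm:formula} (1) by a signed count of unimodular lattices. We then avoid all computations at the bad primes by sieving Fourier coefficients, an operation which commutes with orthogonal projection. For the orthogonality, we let one vector of a representation tend to zero $p$-adically. This turns a Fourier coefficient into a distribution on $O(V_p)$ which is invariant under a unipotent radical. The step is a concrete form of Kudla's computation of Jacquet modules \cite{Kudla}, and its outcome is what the unramified theta correspondence \cite{Rallis} leads one to expect. As in \cite{SP} and \cite{KK}, we finish with a maximum principle and strong approximation.

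Section \ref{sec:prelim} collects definitions and known results. The count of unimodular lattices is carried out in Section \ref{sec:count}, and Theorem \ref{thm:formula} is proved in Section \ref{sec:spinor}. In Section \ref{sec:orth} we prove the orthogonality for $n=m-2$. In Section \ref{sec:Hecke} we treat $n\ge m-1$ and complete the proof of Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quadratic lattice cosets}\label{sec:cosets}
Our notation for quadratic forms is that of \cite{OM}. The letter $p$ denotes a finite prime of $F$, with uniformizer $\varpi$ and residue field $\F_q$. We write $O^+$ for the group of rotations, $\theta$ for the spinor norm, and $O'$ for the kernel of $\theta$ on $O^+$. The group $O(\hat V)$ acts on cosets $X$ through their closures $\hat X\subseteq\hat V^n$. The sets $\gen(X)$, $\pgen(X)$ and $\pspn(X)$ are the orbits of $X$ under $O(\hat V)$, $O^+(\hat V)$ and $O^+(V)O'(\hat V)$.

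For each subspace $V'\subseteq V$, the quotient $[V']:=O(V')\backslash O(\hat V')$ is compact. We choose Haar measures on the groups $O(V'_p)$ so that the stabilizer of a given lattice has volume one for almost all $p$, and so that the product measure gives $[V']$ volume one.

A \emph{spinor character} is a continuous character $\xi$ of $O(\hat V)$ which is trivial on $O(V)O'(\hat V)$. We have $\theta(O^+(V_p))=F_p^\times$, and $\theta(O^+(V))$ consists of the totally positive elements of $F$ \cite[91:6, 101:8]{OM}. Hence the spinor characters are given by
\begin{equation}\label{eqn:char}
\xi(\tau_v)=\epsilon_p\,\chi_p(Q(v))\qquad(v\in V_p),
\end{equation}
where $\chi$ is an id\`ele class character with $\chi^2=1$, and the $\epsilon_p$ are signs, almost all equal to $1$, with product $1$. If $P$ is a plane representing $c\in F^\times$, then $\xi_P$ is the spinor character with $\chi=\chi_P$ and $\epsilon_p=\chi_{P,p}(c)$. Since $\chi_P$ is odd at every real place, $\eta_P(\gamma)=\Nm(\det\gamma)$ for $\gamma\in O(W)$. Thus the second integrand in \eqref{eqn:twisted} is indeed left invariant under $O(W)$.

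\begin{lemma}\label{lem:avg}
Let $D$ be a function on $[V]$ which is right invariant under an open subgroup.
\begin{enumerate}[label={\rm(\arabic*)}]
\item If $D$ is the mean of finitely many of its right translates, then it is equal to each of them.
\item If $V_p$ is isotropic and $D$ is right invariant under $O'(V_p)$, then $D(\sigma h)=D(h)$ for all $\sigma\in O'(\hat V)$ and $h\in O(\hat V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) All translates have the same norm in $L^2([V])$, and this norm is strictly convex.

(2) Let $\mathcal K$ be an open subgroup fixing $D$. By strong approximation \cite[104:4]{OM}, we may write $\sigma=\gamma\sigma_phkh^{-1}$ with $\gamma\in O'(V)$, $\sigma_p\in O'(V_p)$ and $k\in\mathcal K$. Then $D(\sigma h)=D(\sigma_ph)=D(h)$, because $O'(V_p)$ is normal in $O(\hat V)$.
\end{proof}

\subsection{Modular forms}
The forms in $\M$ are holomorphic, of parallel weight $m/2$, and carry the theta multiplier when $m$ is odd. We write $f=\sum_Tr(T,f)\ee(TZ)$. The metaplectic double cover $G$ of $\Sp_{2n}(\hat F)$ acts smoothly on $\M$. The forms fixed by a compact open subgroup make up a finite-dimensional space, and the Petersson product, normalized by the covolume, is $G$-invariant. A form $f$ lies in $\M^0$ if and only if $r(0,gf)=0$ for all $g\in G$. It is a cusp form if and only if $r(T,gf)=0$ for all $g\in G$ and all singular $T$.

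Let $\nn(b)$ ($b\in\Sym_n(\hat F)$) and $\mm(a)$ ($a\in\GL_n(\hat F)$) be the usual lifts to $G$ of the unipotent and Levi elements of the Siegel parabolic subgroup. The element $\nn(b)$ multiplies $r(T,f)$ by $\psi(\tr bT)$, where $\psi$ is the standard additive character. Let $C$ be a compact open subset of $\Sym_n(\hat F)$, or of $\Sym_n(F_p)$. Integrating $\nn(b)$ against the Fourier transform of $\one_C$ gives the \emph{sieve operator} $s_C$, which keeps the coefficients with $T\in C$ and removes the others. It commutes with every $G$-equivariant map.

\begin{lemma}\label{lem:sieve}
Let $\A$ be a $G$-stable space of cusp forms.
\begin{enumerate}[label={\rm(\arabic*)}]
\item There is a $G$-equivariant map $\pi_\A:\M\to\A$ such that $f-\pi_\A f$ is orthogonal to $\A$.
\item Let $f$ be a cusp form. Suppose that every totally positive definite $T$ lies in a compact open set $C\subseteq\Sym_n(\hat F)$ with $s_Cf\in\A$. Then $f\in\A$.
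\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $f$ is fixed by a compact open subgroup $\mathcal K$, project it to the finite-dimensional space $\A^{\mathcal K}$. The difference is orthogonal to all of $\A$, since averaging over $\mathcal K$ is self-adjoint. This property determines $\pi_\A f$, so $\pi_\A$ is equivariant.

(2) We have $r(T,\pi_\A f)=r(T,s_C\pi_\A f)=r(T,\pi_\A s_Cf)=r(T,s_Cf)=r(T,f)$.
\end{proof}

The next lemma is well known (compare \cite{Weissauer}).

\begin{lemma}\label{lem:L2}
If $n\ge m-1$, then every $f\in\M^0$ is square integrable.
\end{lemma}
\begin{proof}
A fundamental domain is covered by finitely many $\Sp_{2n}(F)$-translates of a Siegel set. On this set the real parts are bounded and $\operatorname{Im}Z_\iota\asymp\diag(y_1,\dots,y_n)$ for every $\iota$, where $y_i=s_1\cdots s_i$ and all $s_j\gg1$. Each translate of $f$ has constant term zero, so it is $O(e^{-cs_1})$ for some $c>0$. After integration over the bounded variables, the Petersson measure is dominated by
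\[
\prod_{j=1}^n s_j^{[F:\Q](n-j+1)(m-n-j)/2}\,\frac{ds_j}{s_j}.
\]
The exponent is negative for $j\ge2$.
\end{proof}

\subsection{Theta series for cosets}
The group $G$ acts on $\Sch(\hat V^n)$ by the Weil representation \cite{WeilOp}, and this action commutes with $O(\hat V)$. We have
\begin{equation}\label{eqn:Weil}
\nn(b)\varphi(x)=\psi(\tr bQ(x))\varphi(x),\qquad \mm(a)\varphi(x)=c_V(\det a)\,|\det a|^{\dim V/2}\varphi(xa).
\end{equation}
Here $c_V$ is a root of unity which equals $1$ on squares, and $c_V=c_W\chi_P$ if $V=W\perp P$ with $P$ a plane. In particular, $s_C$ multiplies $\varphi(x)$ by $\one_C(Q(x))$. The same formulas hold on $\Sch(\hat W^n)$. The map $\varphi\mapsto\Theta_\varphi$ is $G$-equivariant. For $n=m-2$ so is $\phi\mapsto\vartheta_\phi\in\M$, because the determinant is pluriharmonic \cite{KV}. As $\vartheta_\phi$ has no singular coefficients for any $\phi$, it is a cusp form. Note also that the cosets span $\Sch(\hat V^n)$.

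Define $\Theta^\xi_\varphi$ by \eqref{eqn:twisted} for every spinor character $\xi$. Then $\Theta^\xi_{h\varphi}=\xi(h)\Theta^\xi_\varphi$, so $\Theta^\xi_X$ vanishes unless $\xi$ is one of the finitely many spinor characters that are trivial on the stabilizer $O(\hat X)$. The proper classes in $\pspn(X)$ correspond to the double cosets in $O(V)\backslash H/O^+(\hat X)$, where $H=O(V)O'(\hat V)O^+(\hat X)$. The volume of a double coset is inversely proportional to the number of proper automorphs of its class. Hence $\Theta_{\pspn(X)}$ is the mean of $\Theta_{hX}$ over $O(V)\backslash H$. Expanding $\one_H$ in characters, and treating the genus and the proper genus in the same way, we obtain
\begin{equation}\label{eqn:expand}
\Theta_{\pspn(X)}=\sum_\xi\Theta^\xi_X,\qquad \Theta_{\pgen(X)}=\sum_{\xi:\ \chi=1}\Theta^\xi_X,\qquad\Theta_{\gen(X)}=\Theta^1_X.
\end{equation}

The values of $\Theta_\varphi$ at the zero-dimensional cusps are recorded by the function $g\mapsto r(0,g\Theta_\varphi)=(g\varphi)(0)$ on $G$. Together with the archimedean vector of weight $m/2$, it extends from $s_0=(m-n-1)/2$ to a standard section of a degenerate principal series. Let $E(Z,s)$ be the associated Siegel Eisenstein series. The Siegel--Weil formula for anisotropic spaces (\cite{WeilSiegel}, \cite{KR}, \cite{Sweet}; see \cite[Theorem 7.1]{GQT}) states that $E(Z,s)$ is holomorphic at $s_0$ and that $E(Z,s_0)=\kappa\,\Theta^1_\varphi(Z)$, where $\kappa=1$ if $m>n+1$ and $\kappa=2$ otherwise. For a coset $X$ we define $E_X:=\kappa^{-1}E(Z,s_0)$, so that $E_X=\Theta_{\gen(X)}$. Since $(gh\varphi)(0)$ does not depend on $h\in O(\hat V)$, the forms $\Theta_{hX}-E_X$, and the forms $\Theta^\xi_X$ with $\xi\ne1$, lie in $\M^0$.

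\section{Counting unimodular lattices}\label{sec:count}
In this section we prove Theorem \ref{thm:formula} (1). Throughout, $q$ is odd.

\subsection{Isotropic subspaces over finite fields}
For an $\F_q$-vector space $S$ of dimension $s$, put $\mu(S):=(-1)^sq^{s(s-1)/2}$. The $q$-binomial theorem says that, for $\dim R=r$,
\begin{equation}\label{eqn:qbinom}
\sum_{S\subseteq R}\mu(S)z^{\dim S}=\prod_{i=0}^{r-1}(1-q^iz).
\end{equation}
In particular, $\sum_{S\subseteq R}\mu(S)=\sum_{S\subseteq R}\mu(R/S)=0$ if $R\ne0$.

\begin{lemma}\label{lem:finite}
Let $\bar V$ be a regular quadratic space over $\F_q$ of dimension $t+2\ge3$. There are constants $c_1,c_2,\dots$ such that, for every totally isotropic subspace $S$,
\[
\prod_{i=1}^{t-\dim S}(1+q^i)=\sum_{0\ne R\perp S}c_{\dim R},
\]
where $R$ runs over totally isotropic subspaces.
\end{lemma}
\begin{proof}
In this proof $R,S,H,H'$ denote totally isotropic subspaces. Let $w$ be the Witt index of $\bar V$ and put $b=\dim\bar V-1-w$. The number of $S$ of dimension $s$ is $\binom{w}{s}_q\prod_{i=0}^{s-1}(1+q^{b-i})$. From the identity $z^w=\sum_s\binom ws_q\prod_{i<s}(z-q^i)$ we get
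\[
\sigma(\bar V):=\sum_S\mu(S)=(-q^b)^w\ne0,
\]
and this computation is valid for regular spaces of any dimension. For every $R$ we have
\[
\sum_{H\supseteq R}\sigma(H^\perp/H)=\sum_{H'\supseteq R}\ \sum_{R\subseteq H\subseteq H'}\mu(H'/H)=1.
\]
Applying this to $R+S$ when $R\perp S$, we find for all $R$ and $S$ that
\begin{equation}\label{eqn:factor}
\one_{R\perp S}=\sum_{H\supseteq R,\ H\supseteq S}\sigma(H^\perp/H).
\end{equation}
So the matrix $(\one_{R\perp S})$ is the product of the unitriangular inclusion matrix, an invertible diagonal matrix, and the transpose of the inclusion matrix. It is therefore invertible.

Let $g(S)$ be the left-hand side in the lemma. There is a unique function $c$ with $g(S)=\sum_{R\perp S}c(R)$ for all $S$. By uniqueness and Witt's theorem, $c(R)$ depends only on $\dim R$. It remains to show that $c(0)=0$. By \eqref{eqn:factor}, the sum $\sum_{S\perp R}\mu(S)$ is $\sigma(\bar V)$ for $R=0$ and is zero otherwise. Hence
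\[
\sigma(\bar V)c(0)=\sum_S\mu(S)g(S)=\prod_{i=1}^b(1+q^i)\sum_{s=0}^w\binom ws_q(-1)^sq^{s(s-1)/2}\prod_{i=b+1}^t(1+q^{i-s}).
\]
The last product is a polynomial in $q^{-s}$ of degree $t-b=w-1$. The sum therefore vanishes, by \eqref{eqn:qbinom} with $r=w$ and $z=1,q^{-1},\dots,q^{1-w}$.
\end{proof}

\subsection{Matching at the good primes}
Let $e,e'$ be a hyperbolic pair in $V_p$, with orthogonal complement $V_0$. For $z\in V_0$, the Eichler transformation $\rho_z$ is defined by
\begin{equation}\label{eqn:Eichler}
\rho_ze=e,\qquad \rho_zv=v-B(v,z)e\quad(v\in V_0),\qquad \rho_ze'=e'+z-\tfrac12Q(z)e.
\end{equation}
The hypotheses of the following proposition hold for almost all $p$.

\begin{proposition}\label{prop:FL}
Let $n=m-2$ and let $p$ be non-dyadic. Suppose that $L_p=K\perp P_0$ with unimodular lattices $K$ on $W_p$ and $P_0$ on $P_p$, that the fixed basis of $W$ is a basis of $K$, and that $O(L_p)$, $O(K)$ and $O(P_0)$ have volume one. Then $\one_{L_p^n}$ and $\one_{K^n}$ match.
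\end{proposition}
\begin{proof}
Put $\xi=\xi_P$ and $\varepsilon=\chi_{P,p}(\varpi)$. Then $\xi(\tau_v)=\varepsilon^{\ord Q(v)}$, the character $\xi$ is trivial on $O(L_p)$, and $\eta_P=\xi$ on $O(W_p)$. The unimodular lattices $L'$ on $V_p$ form one orbit under $O(V_p)$, and we set $\xi(hL_p):=\xi(h)$. The unimodular lattices $K'$ on $W_p$ likewise form one orbit. Both integrals in \eqref{eqn:match} depend only on the lattice $M$ spanned by $y$, so we write them as $I(M)$ and $J(M)$. With $k(M):=\ord\det y$, we must show that
\begin{equation}\label{eqn:FL}
I(M)=(\varepsilon q)^{k(M)}J(M),\qquad\text{where}\quad J(M)=\sum_{K'\supseteq M}\xi(K'\perp P_0).
\end{equation}

First suppose that $\varepsilon=1$. Then $\xi$ is trivial and $P_0=\oo_pe+\oo_pe'$ for a hyperbolic pair $e,e'$. The integral $I(M)$ counts the lattices $L'\supseteq M$ modulo the powers of the isometry $e\mapsto\varpi e$, $e'\mapsto\varpi^{-1}e'$ of $P_p$. Equivalently, it counts those $L'\supseteq M$ in which $e$ is primitive. A unimodular lattice in which $e$ is primitive contains a hyperbolic partner of $e$. It therefore equals $\rho_z(K'\perp P_0)$ for a unique $K'$ and a unique $z\in W_p/K'$. By \eqref{eqn:Eichler}, it contains $M$ if and only if $K'\supseteq M$ and $z$ lies in the dual lattice $M^\#$. Since $[M^\#:K']=[K':M]=q^{k(M)}$, we obtain \eqref{eqn:FL}.

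Now suppose that $\varepsilon=-1$. Then $P_0$ is the only unimodular lattice on $P_p$, the group $O(P_p)=O(P_0)$ is compact, and $I(M)$ is the finite sum $\sum_{L'\supseteq M}\xi(L')$. Both sides of \eqref{eqn:FL} vanish if $M$ is not integral, and both equal $\xi(M\perp P_0)$ if $M$ is unimodular. Let $M$ be integral with $k(M)>0$. By induction on $k(M)$, it suffices to prove that
\[
\sum_{M'}\mu(M'/M)J(M')=0\qquad\text{and}\qquad\sum_{M'}\mu(M'/M)(-q)^{\dim M'/M}I(M')=0,
\]
where $M\subseteq M'\subseteq\varpi^{-1}M$. The first identity follows from \eqref{eqn:qbinom} with $z=1$, because $K'\cap\varpi^{-1}M\ne M$ for every $K'\supseteq M$. By \eqref{eqn:qbinom} with $z=-q$, the second identity reads
\begin{equation}\label{eqn:need}
\sum_{L'\supseteq M}\xi(L')\prod_{i=1}^{r(L')}(1+q^i)=0,\qquad r(L'):=\dim\ker(M/\varpi M\to L'/\varpi L').
\end{equation}

Write $M=M_0\perp M_1$, where $M_0$ is unimodular, $B(M_1,M_1)\subseteq\varpi\oo_p$, and $M_1$ has rank $t\ge1$. The lattices in \eqref{eqn:need} are $L'=M_0\perp L_1$, where $L_1\supseteq M_1$ is unimodular on $M_0^\perp$. The space $L_1/\varpi L_1$ is regular of dimension $t+2$, and its isometry class does not depend on $L_1$. The image $S$ of $M_1$ in it is totally isotropic of dimension $t-r(L')$. By Lemma \ref{lem:finite}, it is enough to show for each $j\ge1$ that $\sum\xi(M_0\perp L_1)=0$, where the sum runs over the pairs $(L_1,R)$ with $R\perp S$ totally isotropic of dimension $j$.

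Let $\Lambda\subseteq L_1$ be the preimage of $R^\perp$, so that $\varpi\Lambda^\#$ is the preimage of $R$. In this way the pairs $(L_1,R)$ correspond bijectively to the pairs $(L_1,\Lambda)$ with
\[
M_1\subseteq\Lambda\subseteq L_1,\qquad\varpi\Lambda^\#\subseteq\Lambda,\qquad[\Lambda^\#:\Lambda]=q^{2j}.
\]
Fix $\Lambda$. As $j\ge1$, it has a non-zero $\varpi$-modular Jordan component, and this contains a vector $v$ with $\ord Q(v)=1$. The symmetry $\tau_v$ preserves $\Lambda$ and satisfies $\xi(\tau_v)=-1$. It permutes the unimodular lattices $L_1\supseteq\Lambda$ and reverses their signs, so they contribute zero. This proves \eqref{eqn:need}.
\end{proof}

\section{The theta series of spinor genera in terms of characters}\label{sec:spinor}

\subsection{Fourier coefficients of the twisted averages}
The following computation is that of Kneser \cite{Kneser} and Weil \cite{WeilForms}, adapted to cosets.

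\begin{lemma}\label{lem:coeff}
Let $\xi$ be a spinor character, let $x\in V^n$, and let $P$ be the orthogonal complement of $x_1,\dots,x_n$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item We have $r(Q(x),\Theta^\xi_\varphi)=0$ unless $\xi$ is trivial on $O(\hat P)$. In that case
\begin{equation}\label{eqn:coeff}
r(Q(x),\Theta^\xi_\varphi)=\int_{O(\hat P)\backslash O(\hat V)}\varphi(h^{-1}x)\xi(h)\,dh,
\end{equation}
and this is non-zero if $\varphi$ is a sufficiently small coset containing $x$.
\item Suppose that $\xi\ne1$ is trivial on $O(\hat P)$. Then $\dim P\le2$. If $P\ne0$, then $\chi\ne1$ in \eqref{eqn:char}. If $\dim P=2$, then $\xi=\xi_P$, and $\xi$ determines $P$ up to isometry.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) As $V$ is anisotropic, Witt's theorem shows that the solutions of $Q(x')=Q(x)$ in $V^n$ form one $O(V)$-orbit, with stabilizer $O(P)$. Unfolding gives \eqref{eqn:coeff}, with the additional factor $\int_{[P]}\xi$. The orbit map embeds $O(\hat P)\backslash O(\hat V)$ as a closed subset of $\hat V^n$. So for a small coset containing $x$, we have $\xi(h)=1$ on the support of the integrand.

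(2) If $P\ne0$ and $\chi=1$, then evaluating $\xi$ at symmetries of $P_p$ gives $\epsilon_p=1$ for all $p$, which is excluded. If $\dim P\ge3$, then $\theta(O^+(P_p))=F_p^\times$ forces $\chi=1$. Let $\dim P=2$, and write $P$ as $c$ times the norm form of $E=F(\sqrt{-\det P})$. Then $\chi_p$ is trivial on the local norms from $E$. Hence every prime which splits in $E$ splits in the quadratic field of $\chi$, and so $\chi=\chi_P$. It follows that $\epsilon_p=\chi_{P,p}(c)$, that is, $\xi=\xi_P$. By the Hasse--Minkowski theorem, $E$ and these signs determine the totally positive definite plane $P$.
\end{proof}

\begin{corollary}\label{cor:ranges}
Fix $V$ and $n$.
\begin{enumerate}[label={\rm(\arabic*)}]
\item We have $\Theta_{\pgen(X)}=\Theta_{\gen(X)}$ for all $X\subseteq V^n$ if and only if $n\le m-1$.
\item The difference $\Theta_{\pspn(X)}-\Theta_{\gen(X)}$ vanishes for all $X$ if and only if $n\le m-3$. It is a cusp form for all $X$ if and only if $n\le m-2$.
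\item If $n=m-2$, then this difference is $\sum_P\Theta^{\xi_P}_X$, summed over the isometry classes of planes in $V$. Each $\Theta^{\xi_P}_\varphi$ is a cusp form whose coefficients are supported on the matrices $Q(y)$ with $y$ a basis of $P^\perp$.
\end{enumerate}
\end{corollary}
\begin{proof}
In Lemma \ref{lem:coeff} we have $\dim P\ge m-n$. With \eqref{eqn:expand} and Witt's theorem, this gives (3) and the sufficiency in (1) and (2). Here the cuspidality holds because the forms $\Theta^{\xi_P}_\varphi$ make up a $G$-stable space without singular coefficients.

For the converses, recall that $\Theta^\xi_{hX}=\xi(h)\Theta^\xi_X$. By the linear independence of characters, each $\Theta^\xi_X$ with $\xi\ne1$ is a linear combination of the differences $\Theta_{\pspn(hX)}-\Theta_{\gen(X)}$. If $\chi=1$, it is also a linear combination of the differences $\Theta_{\pgen(hX)}-\Theta_{\gen(X)}$. If $n\ge m-2$, apply Lemma \ref{lem:coeff} (1) with $\xi=\xi_P$ and with $x$ spanning $P^\perp$. We get a non-zero coefficient at $Q(x)$, and this matrix is singular if $n\ge m-1$. If $n\ge m$, apply it with $x$ spanning $V$, with $\chi=1$, and with $\epsilon_p=-1$ at exactly two primes.
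\end{proof}

\subsection{A formula of Siegel--Weil type}
For the rest of this section, let $n=m-2$, fix a plane $P$ with $W=P^\perp$, and drop the subscript from $\xi_P$, $\eta_P$ and $\chi_P$. Call a Schwartz function on $V_p^n$ or $W_p^n$ \emph{regular} if $\det Q$ does not vanish on its support.

\begin{lemma}\label{lem:regular}
For every $p$, each regular $\varphi_p$ matches some $\phi_p$, and each regular $\phi_p$ matches some $\varphi_p$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the set of bases of $W_p$. The set $Q(\mathcal B)$ is open and closed among the non-singular symmetric matrices. For regular functions, each side of \eqref{eqn:match} is a locally constant function $\Psi$ on $\mathcal B$ such that $\Psi(gy)=\xi(g)\Psi(y)$ for $g\in O(W_p)$ and such that $Q(\supp\Psi)$ is relatively compact in $Q(\mathcal B)$. It suffices to show that every such $\Psi$ occurs on both sides.

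The set $\Omega=\{x\in V_p^n:Q(x)\in Q(\mathcal B)\}$ is open, and it is homogeneous under $O(V_p)\times\GL_n(F_p)$. An isometry of $V_p$ which carries one element of $\mathcal B$ to another lies in $O(W_p)\times O(P_p)$, and $\xi$ is trivial on $O(P_p)$. Hence $\tilde\Psi(h^{-1}y):=\xi(h)\Psi(y)$ defines a locally constant function on $\Omega$. Since $Q$ is an open map on $\Omega$, there is a compact open set $A\subseteq\Omega$ with $Q(A)\supseteq Q(\supp\Psi)$. For $x\in\Omega$, let $v(x)$ be the measure of the intersection of $A$ with the orbit $O(V_p)x\cong O(P_p)\backslash O(V_p)$. This function is locally constant, and it is positive on $A$. The function $\varphi_p=\one_A\tilde\Psi/v$ satisfies $I(\varphi_p,y)=\Psi(y)$.

For the right-hand side, make the same construction on $W_p^n$, with $\eta$ in place of $\xi$ and $\chi_p(\det y)|\det y|_p\Psi(y)$ in place of $\Psi(y)$.
\end{proof}

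\begin{theorem}\label{thm:SW}
Assertions {\rm(2)} and {\rm(3)} of Theorem \ref{thm:formula} hold, and the spaces
\[
\A_V:=\{\Theta^\xi_\varphi:\varphi\in\Sch(\hat V^n)\}\qquad\text{and}\qquad\A_W:=\{\vartheta^\eta_\phi:\phi\in\Sch(\hat W^n)\}
\]
are equal. In particular, $\A_V\subseteq\U$.
\end{theorem}
\begin{proof}
The coefficients of the forms in both spaces are supported on the matrices $Q(y)$ with $y$ a basis of $W$. For factorizable functions, \eqref{eqn:coeff} and the analogous unfolding on $W$ give
\begin{equation}\label{eqn:products}
r(Q(y),\Theta^\xi_\varphi)=\prod_pI(\varphi_p,y),\qquad r(Q(y),\vartheta^\eta_\phi)=\Nm(\det y)\prod_pJ(\phi_p,y).
\end{equation}
Since $\chi$ is odd at every real place, the product formula gives $\prod_p\chi_p(\det y)|\det y|_p^{-1}=\Nm(\det y)$. This proves Theorem \ref{thm:formula} (3).

Both $\A_V$ and $\A_W$ are $G$-stable spaces of cusp forms. Let $\varphi$ be factorizable and let $T$ be totally positive definite. Choose a finite set $\Sigma$ of primes outside which $T$ is integral, $\varphi_p=\one_{L_p^n}$, and Proposition \ref{prop:FL} applies. Let $C=\prod_pC_p$, where $C_p=\Sym_n(\oo_p)$ for $p\notin\Sigma$, and $C_p$ is a compact open neighborhood of $T$ consisting of non-singular matrices for $p\in\Sigma$. The function $s_C\varphi$ is unchanged outside $\Sigma$ and is regular at the primes of $\Sigma$. By Proposition \ref{prop:FL} and Lemma \ref{lem:regular}, it matches some $\phi$ at every prime. Hence $s_C\Theta^\xi_\varphi=\vartheta^\eta_\phi\in\A_W$, and Lemma \ref{lem:sieve} (2) shows that $\Theta^\xi_\varphi\in\A_W$. The same argument with $V$ and $W$ interchanged gives $\A_W\subseteq\A_V$.

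Finally, let $\varphi_p$ be arbitrary, and let $y_0$ be the fixed basis of $W$. By Proposition \ref{prop:FL} and the proof of Lemma \ref{lem:regular}, we can complete $\varphi_p$ to a factorizable function $\varphi$ with $I(\varphi_{p'},y_0)=1$ for all $p'\ne p$. Write $\Theta^\xi_\varphi=\vartheta^\eta_\phi$, where $\phi=\sum_i\phi^{(i)}$ is a finite sum of factorizable functions, and put
\[
\phi_p:=\sum_i\Big(\prod_{p'\ne p}J(\phi^{(i)}_{p'},y_0)\Big)\phi^{(i)}_p.
\]
Apply $\mm(a)$ with $a\in\GL_n(F_p)$ to both forms and compare the coefficients at $Q(y_0)$. By \eqref{eqn:Weil} and \eqref{eqn:products}, we get $\chi_p(\det a)|\det a|_p\,I(\varphi_p,y_0a)=J(\phi_p,y_0a)$. So $\varphi_p$ matches $\phi_p$. The other direction is symmetric.
\end{proof}

\section{Orthogonality in the critical degree}\label{sec:orth}

\begin{theorem}\label{thm:orth}
Let $n=m-2$ and $X'\in\pspn(X)$. Then $\Theta_X-\Theta_{X'}$ is orthogonal to every determinant theta series. Consequently, so is $\Theta_X-\Theta_{\pspn(X)}$.
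\end{theorem}
\begin{proof}
Let $\pi=\pi_\U$ be the projection of Lemma \ref{lem:sieve}, and let $\varphi=\one_{\hat X}$. Fix a totally positive definite matrix $T$. It suffices to show that the function
\[
D(h):=r(T,\pi\Theta_{h\varphi})
\]
on $[V]$ is left invariant under $O'(\hat V)$. By Lemma \ref{lem:avg} (2), it is enough to find a prime $p$ such that $V_p$ is isotropic and $D$ is right invariant under $O'(V_p)$.

\smallskip
\emph{Step 1. A limit of Fourier coefficients.}
Let $T'$ be the upper left block of $T$ of size $n-1$, and put $T_0=\diag(T',0)$. For a prime $p$, let $a=\diag(1,\dots,1,\varpi^2)\in\GL_n(F_p)$. For any determinant theta series, \eqref{eqn:Weil} gives
\[
q^{nj}\,r(T,\mm(a)^j\vartheta_\phi)=\sum_{y\in W^n,\ Q(y)=T}\Nm(\det y)\,\phi(ya^j)\qquad(j\ge0).
\]
Only finitely many $y$ contribute for some $j$. Indeed, $y_1,\dots,y_{n-1}$ have given lengths and lie in a fixed lattice, and they leave at most two choices for $y_n$. Hence $\ell(u):=\lim_{j\to\infty}q^{nj}r(T,\mm(a)^ju)$ defines a linear functional on $\U$, and
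\begin{equation}\label{eqn:ell}
\ell(\vartheta_\phi)=\sum_{y\in W^n,\ Q(y)=T}\Nm(\det y)\,\phi(y^\circ),
\end{equation}
where $y^\circ\in\hat W^n$ is obtained from $y$ by replacing the $p$-component of $y_n$ with $0$.

There are only finitely many forms $\pi\Theta_{h\varphi}$, because the class number is finite. Write each of them as a finite sum of series $\vartheta_\phi$, on various spaces $W$. Choose a non-dyadic prime $p$ such that $T$ and $T'$ are unimodular at $p$, such that $\varphi=\varphi^p\otimes\one_{L_p^n}$ with $L_p$ unimodular, and such that each of these $\phi$ has the form $\phi^p\otimes\one_{K^n}$ with $K$ unimodular. If $Q(y)=T$ and $y_1,\dots,y_{n-1}\in K$, then these vectors split $K$ with a unimodular complement of rank one, and it follows that $y_n\in K$. Thus $\phi(y^\circ)=\phi(y)$ in \eqref{eqn:ell}. Putting
\[
\lambda_h(\alpha):=\ell\big(\pi\Theta_{h(\varphi^p\otimes\alpha)}\big)\qquad(h\in O(\hat V),\ \alpha\in\Sch(V_p^n)),
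\]
we conclude that $D(h)=\lambda_h(\one_{L_p^n})$. The functionals $\lambda_h$ have the following properties.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\lambda_h(\alpha)$ depends only on the restriction of $\alpha$ to $\{x:Q(x)=T_0\}$.
\item $\lambda_h(\alpha)$ is unchanged if $\alpha(x)$ is replaced with $\alpha(x_1+b_1x_n,\dots,x_{n-1}+b_{n-1}x_n,x_n)$, where $b_i\in F_p$.
\item $\lambda_h(\alpha(\,\cdot\,a))=q^2\lambda_h(\alpha)$.
\end{enumerate}
All three follow from the $G$-equivariance of $\pi$ and \eqref{eqn:Weil}. For (i), suppose that $\alpha$ vanishes on this set. Then $\alpha=s_C\alpha$ for a compact open $C\subseteq\Sym_n(F_p)$ not containing $T_0$, and $\ell\circ s_C=0$ by \eqref{eqn:ell}. For (ii), the substitution is given by some $\mm(g)$ with $\det g=1$, and $y^\circ g=y^\circ$. For (iii), we have $\mm(a)\alpha=q^{-n-2}\alpha(\,\cdot\,a)$ and $\ell\circ\mm(a)=q^{-n}\ell$.

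Let $\Omega:=\{x\in V_p^n:Q(x)=T_0,\ x_n\ne0\}$. By (i), $\lambda_h$ defines a functional on $C_c^\infty(\Omega)$, through extension by zero to $\{Q(x)=T_0\}$. Let $\alpha_0$ be the characteristic function of $L_p^{n-1}\times(L_p\smallsetminus\varpi^2L_p)$. Its restriction to $\Omega$ has compact support, and (iii) gives
\begin{equation}\label{eqn:open}
\lambda_h(\alpha_0)=(1-q^{-2})D(h).
\end{equation}

\smallskip
\emph{Step 2. Passage to the orthogonal group.}
The lattice $L_p$ represents $T'$, and the complement is unimodular of rank three. So $L_p=(\oo_pe+\oo_pe')\perp L_0$, where $e,e'$ is a hyperbolic pair and $L_0$ has rank $n$ and contains vectors $v_1,\dots,v_{n-1}$ with Gram matrix $T'$. Let $V_0=F_pL_0$, and let $v_n\in V_0$ span the orthogonal complement of $v_1,\dots,v_{n-1}$. Put $N=\{\rho_z:z\in V_0\}$, with $\rho_z$ as in \eqref{eqn:Eichler}, and define $\bar N$ by interchanging $e$ and $e'$. These groups are abelian, and by a theorem of Eichler \cite{Eichler} they generate $O'(V_p)$. Let $\delta$ be the rotation with $\delta e=\varpi^2e$ and $\delta e'=\varpi^{-2}e'$ which fixes $V_0$. Then $\delta\rho_z\delta^{-1}=\rho_{\varpi^2z}$.

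The point $x^0=(v_1,\dots,v_{n-1},e)$ lies in $\Omega$ and is fixed by $\tau_{v_n}$. By Witt's theorem, $O^+(V_p)$ acts transitively on $\Omega$, and the stabilizer of $x^0$ is $\{\rho_{sv_n}:s\in F_p\}$. Hence
\[
\beta^\flat(gx^0):=\int_{F_p}\beta(g\rho_{sv_n})\,ds
\]
defines a surjection $\beta\mapsto\beta^\flat$ from $C_c^\infty(O^+(V_p))$ onto $C_c^\infty(\Omega)$, which commutes with left translation. Put $D_\beta(h):=\lambda_h(\beta^\flat)$. This is a function on $[V]$, right invariant under an open subgroup, and
\begin{equation}\label{eqn:left}
D_{\beta(g^{-1}\,\cdot\,)}(h)=D_\beta(hg)\qquad(g\in O^+(V_p)).
\end{equation}
We claim that
\begin{equation}\label{eqn:right}
D_{\beta(\,\cdot\,g)}=D_\beta\qquad\text{for } g\in N\text{ and for } g=\delta.
\end{equation}
Indeed, $\rho_zx^0=(v_1+b_1e,\dots,v_{n-1}+b_{n-1}e,e)$ with $b_i=-B(v_i,z)$. As $N$ is abelian, $\beta(\,\cdot\,\rho_z)^\flat$ is obtained from $\beta^\flat$ by the substitution in (ii). Next, $\delta x^0=x^0a$ and $\rho_{sv_n}\delta=\delta\rho_{\varpi^{-2}sv_n}$. Therefore $\beta(\,\cdot\,\delta)^\flat(x)=q^{-2}\beta^\flat(xa)$, and (iii) completes the proof of the claim.

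\smallskip
\emph{Step 3. Invariance.}
For $k\in\Z$, let $N_k=\{\rho_z:z\in\varpi^kL_0\}$, and define $\bar N_k$ likewise. For $k\ge1$, the principal congruence subgroup $\Gamma_k\subseteq O^+(L_p)$ of level $\varpi^k$ has the Iwahori factorization $\Gamma_k=\bar N_kA_kN_k$, where $A_k$ is the centralizer of $\delta$ in $\Gamma_k$. Thus $\Gamma_k\delta^{-1}=\delta^{-1}\bar N_{k-2}A_kN_{k+2}$. Consider the set
\[
Y:=\delta^{-1}\bar N_{k-2}A_kN_k.
\]
It is the disjoint union of $q^{2n}$ right translates of $\Gamma_k\delta^{-1}$ by elements of $N_k$. It is also the disjoint union of the $q^{2n}$ cosets $\delta^{-1}\bar n\Gamma_k$ with $\bar n\in\bar N_{k-2}/\bar N_k$. Write $D_k$ for $D_\beta$ with $\beta=\one_{\Gamma_k}$. Computing $D_{\one_Y}$ by means of \eqref{eqn:right} and by means of \eqref{eqn:left}, we find that
\[
D_k(h)=q^{-2n}\sum_{\bar n\in\bar N_{k-2}/\bar N_k}D_k(h\delta^{-1}\bar n).
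\]
By Lemma \ref{lem:avg} (1), $D_k$ is right invariant under $\delta$. It is then invariant under all the groups $\delta^j\Gamma_k\delta^{-j}$, whose union contains $N$ and $\bar N$. Hence $D_k$ is right invariant under $O'(V_p)$.

Every $\beta$ is a linear combination of left translates of some $\one_{\Gamma_k}$, and $O'(V_p)$ is a normal subgroup. By \eqref{eqn:left}, every $D_\beta$ is therefore right invariant under $O'(V_p)$. Choosing $\beta$ with $\beta^\flat=\alpha_0|_\Omega$ and using \eqref{eqn:open}, we obtain the same invariance for $D$.
\end{proof}

\section{Hecke operators and the degrees $n\ge m-1$}\label{sec:Hecke}

Let $p$ be non-dyadic and unramified over $\Q$. The metaplectic cover splits over $\Sp_{2n}(\oo_p)$. The corresponding spherical Hecke algebra $\HH_p$ for forms of weight $m/2$ is commutative and closed under adjoints. Suppose that $L_p$ is unimodular, and let $\HH'_p$ be the Hecke algebra of $O(V_p)$ with respect to $O(L_p)$. We use Howe's form of Eichler's commutation relation (\cite[Theorem 7.1]{Howe}, see \cite[Chapter 5]{MVW}), which states that
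\begin{equation}\label{eqn:Howe}
\HH_p\,\one_{L_p^n}=\HH'_p\,\one_{L_p^n}.
\end{equation}
Suppose further that $L_p\cong\langle1,\dots,1\rangle$, and let $z\in\HH_p$ and $z'\in\HH'_p$ have the same effect on $\one_{L_p^n}$. Write $\deg z'$ for the integral of $z'$. If $\varphi=\varphi^p\otimes\one_{L_p^n}$ and $\xi$ is trivial on $O(V_p)$, then
\begin{equation}\label{eqn:eigen}
z\,\Theta^\xi_\varphi=\Theta^\xi_{z'\varphi}=(\deg z')\,\Theta^\xi_\varphi.
\end{equation}
Taking the sum of $m$ squares and $\xi=1$, we see that $\deg z'$ is the eigenvalue of $z$ on $E^0$.

\begin{theorem}\label{thm:Hecke}
Let $n\ge m-1$. Then $\Theta_{\pspn(X)}-\Theta_{\gen(X)}$ is almost Eisenstein. If $X'\in\pspn(X)$, then $\Theta_X-\Theta_{X'}$ is orthogonal to every almost Eisenstein form. Consequently, so is $\Theta_X-\Theta_{\pspn(X)}$.
\end{theorem}
\begin{proof}
Let $\varphi=\one_{\hat X}$. Let $F'$ be the compositum of $F(\sqrt{\det V})$ and the fields attached to the characters $\chi$ of the finitely many $\xi$ with $\Theta^\xi_X\ne0$. For almost all $p$ which split completely in $F'$, we have $\varphi=\varphi^p\otimes\one_{L_p^n}$ with $L_p\cong\langle1,\dots,1\rangle$, and all these $\xi$ are trivial on $O(V_p)$. The first assertion now follows from \eqref{eqn:expand}, \eqref{eqn:Howe} and \eqref{eqn:eigen}.

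Let $u$ be almost Eisenstein. Choose $p$ as above such that, in addition, $u$ has the same eigenvalues at $p$ as $E^0$. By Lemma \ref{lem:L2}, the function
\[
D(h):=\langle\Theta_{h\varphi}-E_X,u\rangle
\]
is defined on $[V]$. Given $g\in O(V_p)$, let $z'$ be the probability measure on $O(L_p)gO(L_p)$, and choose $z\in\HH_p$ with $z\varphi=z'\varphi$. Then $zE_X=E_X$ and $zu=u$. The operator $z$ is normal on each finite-dimensional space of forms in $\M^0$ of fixed level prime to $p$, so $z^*u=u$ as well. Therefore
\[
\int_{O(L_p)}D(hkg)\,dk=\langle z(\Theta_{h\varphi}-E_X),u\rangle=D(h).
\]
The left-hand side is a mean of finitely many right translates of $D$, one of which is the translate by $g$. By Lemma \ref{lem:avg} (1), $D$ is right invariant under $O(V_p)$. Since $V_p$ is isotropic, Lemma \ref{lem:avg} (2) shows that $D$ is constant on $O^+(V)O'(\hat V)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:formula}]
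The first term of \eqref{eqn:split} is $E_X$, and the other two lie in $\M^0$. The second term lies in $\U$, by Corollary \ref{cor:ranges} if $n\le m-3$, by Corollary \ref{cor:ranges} and Theorem \ref{thm:SW} if $n=m-2$, and by Theorem \ref{thm:Hecke} if $n\ge m-1$. The third term is orthogonal to $\U$ by Theorems \ref{thm:orth} and \ref{thm:Hecke}. The splitting is unique because the Petersson product is positive definite on $\U$. Together with Corollary \ref{cor:ranges} (1), this proves Theorem \ref{thm:main}.

In Theorem \ref{thm:formula}, the expression for $U_X$ is Corollary \ref{cor:ranges} (3), assertion (1) is Proposition \ref{prop:FL}, and assertions (2) and (3) are in Theorem \ref{thm:SW}. As in the proof of Corollary \ref{cor:ranges}, the forms $U_X$ span the same space as the forms $\Theta^{\xi_P}_X$. By Theorem \ref{thm:SW}, this space is the sum of the spaces $\{\vartheta^{\eta_P}_\phi\}$. Non-isometric planes have non-isometric complements, so these spaces have disjoint Fourier supports and the sum is direct.
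\end{proof}

\end{document}
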